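\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{mathtools,amssymb,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf V}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\Id}{\operatorname{Id}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=3pt}

\title[Three obstructions to finite bases]{Three obstructions to finite bases\\ for aperiodic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M07, 08B05, 08B15}
\keywords{Aperiodic monoid, variety, finite basis problem, strongly nonfinitely based semigroup, band}

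\begin{document}

\begin{abstract}
Call a finite semigroup uniformly nonfinitely based if it belongs to no
finitely based subvariety of a finitely generated variety. This property
implies strong nonfinite basability, and its semiring analogue was
recently established for $S_7$. We determine all finite aperiodic monoids
that have it. They are exactly the monoids whose varieties contain one of
three explicit monoids: the Brandt monoid, a monoid responsible for the
sparse-word obstruction of Gusev, Sapir and Volkov, and a third monoid
that satisfies $xtx\approx x^2tx$. In particular, the property is
decidable for aperiodic monoids. The proof combines a random word that
is a group element in every small semigroup with a pumping argument that
produces bands. Monoids are treated as semigroups throughout.
\end{abstract}

\maketitle

\section{Introduction}

For an algebra $S$, write $\V(S)$ for the variety it generates. A finite
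algebra $S$ is \emph{inherently nonfinitely based} if it lies in no
finitely based locally finite variety. It is \emph{strongly nonfinitely
based} if it lies in no finitely based variety of the form $\V(N)$ with
$N$ finite. We study a property between these two. Say that $S$ is
\emph{uniformly nonfinitely based} if
\[
S\in\mathcal V\subseteq\V(N),\quad N\text{ finite}
\qquad\Longrightarrow\qquad
\mathcal V\text{ is nonfinitely based}.
\]
Such an algebra makes every interval $[\V(S),\V(N)]$ consist entirely of
nonfinitely based varieties.

Wang, Yin and Wang~\cite{WYW} recently proved that the three-element
semiring $S_7$ studied in~\cite{JRZ} is strongly nonfinitely based; see
also Yue and Shao~\cite{YS}. Their argument gives more: by
\cite[Corollary~5.1]{WYW}, $S_7$ is uniformly nonfinitely based among
additively idempotent semirings. This suggests looking for a complete
list of such obstructions in a large class of algebras. We find the list
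for finite \emph{aperiodic} monoids, that is, monoids whose subgroups
are trivial.

M.~Sapir~\cite{Sap1,Sap2} described the inherently nonfinitely based
finite semigroups. An aperiodic monoid is of this kind precisely when
its variety contains the six-element Brandt monoid $B_2^1$. Strong
nonfinite basability, discussed in Volkov's survey~\cite{Vol}, is much
less well understood. Gusev, O.~Sapir and Volkov~\cite{GSV}, building
on~\cite{SV}, showed that the two notions differ. Their argument applies
to every finite monoid for which all sparse words are isoterms; see also
\cite[Proposition~2.3]{HLV}. Here a word is \emph{sparse} if any two
occurrences of a variable have between them a variable that occurs only
once, and a word $w$ is an \emph{isoterm} for $S$ if $S$ satisfies no
nontrivial identity $w\approx w'$. These results leave the following
question.
\begin{quote}
\itshape
Which finite monoids obstruct finite bases above them, and is there a
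finite list of reasons?
\end{quote}

Let $\Lambda$ be the set of words over $\{x,y,z,u\}$ such that
\begin{itemize}
\item $x$ and $y$ occur, and every $x$ precedes every $y$;
\item both $u$ and $z$ occur between the last $x$ and the first $y$.
\end{itemize}
Let $M_1$ and $M_2$ be the syntactic monoids of the regular languages
\begin{equation}\label{eq:languages}
L_1=\{x,y\}^*\,s\,xy\,t\,\{x,y\}^*,\qquad
L_2=\{x,y,u\}^*\,s\,\Lambda\,t\,\{x,y,u\}^*,
\end{equation}
where $s$ and $t$ are two further letters. Both monoids are finite and
aperiodic.

\begin{theorem}\label{thm:main}
A finite aperiodic monoid $M$ is uniformly nonfinitely based if and only
if $\V(M)$ contains at least one of $B_2^1$, $M_1$ and $M_2$. None of
these three monoids belongs to the variety generated by another.
\end{theorem}

The upper endpoint $\V(N)$ may be generated by any finite semigroup; it
need not be aperiodic or have an identity element. The monoid $M_1$
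accounts for the obstruction in~\cite{GSV}. The monoid $M_2$ is covered
neither by that obstruction nor by Sapir's theorem, since it satisfies
$xtx\approx x^2tx$ and is not inherently nonfinitely based. The main
content of the theorem is that there is no fourth obstruction.

Theorem~\ref{thm:main} characterizes the uniform property. For strong
nonfinite basability it gives a sufficient condition, and we do not
prove that this condition is necessary; see Remark~\ref{rem:open}.

The proof has two parts. For the lower bounds we construct identities
that hold in all semigroups of a given order but do not follow from
identities of $M$ in boundedly many variables. For $M_2$ we adapt the
probabilistic idea of~\cite[Lemma~4.3]{WYW}: a random family can cover
all patterns while the size of its overlaps is bounded independently of
a second, much larger parameter. For the upper bound we show that, in
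the absence of the three monoids, factors lying deep inside a word
either commute or behave like elements of a band. Finitely many automata
then control all the remaining information.

Section~\ref{sec:prelim} introduces three conditions on identities.
Section~\ref{sec:lower} proves the lower bounds, and
Section~\ref{sec:upper} the upper bound. Section~\ref{sec:main} translates
the conditions into Theorem~\ref{thm:main} and derives its consequences.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a countably infinite set of variables, also called letters.
The \emph{content} $c(w)$ of $w\in X^*$ is the set of letters in $w$.
A letter is \emph{linear} in $w$ if it occurs exactly once, and $w$ is
\emph{linear} if all its letters are. First occurrences define the
\emph{initial order} of $w$ on $c(w)$, and last occurrences define its
\emph{final order}.

Write $\Id_r(S)$ for the set of identities of $S$ in at most $r$
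variables. If $S$ is finite, then $\Id_r(S)$ is finitely based by
Birkhoff's theorem~\cite[Theorem~V.4.2]{BS}. Conversely, a finitely based
variety containing $S$ contains all models of $\Id_r(S)$ for some $r$.
This gives the following reformulation.

\begin{lemma}\label{lem:reform}
A finite semigroup $S$ is uniformly nonfinitely based if and only if,
for every finite semigroup $N$ and every $r$, some identity of $N$ does
not follow from $\Id_r(S)$.\qed
\end{lemma}

The class $\DA$ consists of the finite aperiodic monoids that satisfy,
for sufficiently large integers $\omega$,
\begin{equation}\label{eq:DA}
h^\omega gh^\omega\approx h^\omega
\qquad\text{whenever }c(g)\subseteq c(h).
\end{equation}
If a finite aperiodic monoid is not in $\DA$, then its variety contains
$B_2^1$; see~\cite[Section~8.1]{Alm} and~\cite{TT} for these standard facts.

Until the end of Section~\ref{sec:upper}, fix a nontrivial monoid
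$M\in\DA$ of order $K$. We may take $\omega=K$; in particular,
$M\models x^\omega\approx x^{\omega+1}$. The two sides of an identity of
$M$ have the same content, and deleting variables from it gives another
identity of $M$. We therefore allow substitutions to erase variables
unless stated otherwise. Write $g\approx_r h$ if $g=h$ or if
$g\approx h$ follows from $\Id_r(M)$.

\begin{lemma}\label{lem:absorb}
If $r\geq4$ and $c(g)\subseteq c(h)$, then
$h^\omega gh^\omega\approx_r h^\omega$.
\end{lemma}

\begin{proof}
Use induction on the length of $g$, the empty word being clear. Let
$g=g'a$ with $a$ a letter, and write $h^\omega=paq$. By induction, the
word $h_1=paq\,g'\,paq$ satisfies $h_1\approx_r h^\omega$. The identity
$h_1^\omega g'ah_1^\omega\approx h_1^\omega$ is an instance of a case of
\eqref{eq:DA} in four variables, standing for $p,a,q,g'$. Now replace
$h_1^\omega$ by $h^\omega$.
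\end{proof}

For a finite set $\Gamma\subseteq X$, let $e_\Gamma$ be the $\omega$-th
power of the product of its elements. For $U,V\in X^*$ define
\[
U\equiv_\Gamma V
\quad\Longleftrightarrow\quad
M\models e_\Gamma\,sUt\,e_\Gamma\approx e_\Gamma\,sVt\,e_\Gamma,
\]
where $s,t$ are new variables. The words $U,V$ may contain letters
outside $\Gamma$. We write $U\equiv V$ when $\Gamma=c(UV)$.

\begin{lemma}\label{lem:window}
Suppose that $M\models f_1sUtf_2\approx g_1sVtg_2$, with $s,t$ linear on
both sides. Let $\theta$ be a substitution on the other variables such
that $c(\theta(f_1f_2g_1g_2))\subseteq\Gamma$. Then
$\theta(U)\equiv_\Gamma\theta(V)$.
\end{lemma}

\begin{proof}
Apply $\theta$, substitute $e_\Gamma s$ for $s$ and $te_\Gamma$ for $t$,
and multiply by $e_\Gamma$ on both sides. Then use~\eqref{eq:DA}.
\end{proof}

In particular, $U\equiv_\Gamma V$ implies
$\theta(U)\equiv_\Delta\theta(V)$ whenever $\theta$ maps $\Gamma$ into
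$\Delta^*$. Substituting for $s$ and $t$ shows that $\equiv_\Gamma$ is a
congruence. It follows that $\equiv$ is a congruence that is closed under
substitutions and contains the identities of $M$.

Call a word \emph{$\Gamma$-rich} if it is a product of $K$ words, each
containing every letter of $\Gamma$.

\begin{lemma}\label{lem:rich}
If $U\equiv_\Gamma V$ and $P,Q$ are $\Gamma$-rich, then
$M\models PUQ\approx PVQ$.
\end{lemma}

\begin{proof}
Let $\phi:X^*\to M$ be a homomorphism, and let $P=P_1\cdots P_K$ be a
factorization as in the definition. Two of the $K+1$ values
$\phi(P_1\cdots P_i)$, $0\leq i\leq K$, coincide. Thus some prefix $p$
of $P$ satisfies $\phi(p)=\phi(ph)$ for a word $h$ containing $\Gamma$.
By~\eqref{eq:DA},
\[
\phi(p)=\phi(ph^\omega)=\phi(ph^\omega e_\Gamma h^\omega).
\]
Hence $\phi(P)\in M\phi(e_\Gamma)M$, and the same holds for $Q$. Suitable
values of $s$ and $t$ in the definition of $\equiv_\Gamma$ give the result.
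\end{proof}

The classification depends on the following three conditions on $M$.
\begin{enumerate}
\item[(C)] $xy\equiv yx$.
\item[(I)] $x\equiv x^2$.
\item[(S)] $F\equiv_{\{x,y,u\}}G$ for some $F\in\Lambda$ and some
$G\in\{x,y,z,u\}^*\setminus\Lambda$.
\end{enumerate}
In (S), the letter $z$ does not occur in the outer contexts, so it may be
replaced by an arbitrary word. Condition (C) implies (S), as is seen by
taking $F=xuzy$ and $G=uxzy$. A band satisfies both (I) and (S), with
$F=xuzy$ and $G=F^2$.

\begin{lemma}\label{lem:rigid}
The following statements hold.
\begin{enumerate}
\item If \textup{(C)} fails and $U\equiv V$, then $c(U)=c(V)$.
\item If \textup{(C)} and \textup{(I)} fail, $U$ is linear and
$U\equiv V$, then $U=V$.
\item If \textup{(S)} fails and $U\equiv V$, then $U$ and $V$ have the
same initial order and the same final order.
\item Suppose that \textup{(S)} fails, or that both \textup{(C)} and
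\textup{(I)} fail. If $M\models f\approx g$ and
$f=F_0t_1F_1\cdots t_kF_k$ with $t_1,\ldots,t_k$ linear in $f$, then
\[
g=G_0t_1G_1\cdots t_kG_k,
\]
where the $t_i$ are linear in $g$, $F_i\equiv G_i$ and $c(F_i)=c(G_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the contents differ, deletion gives $x^j\equiv1$ for some $j\geq1$.
Then $x^\omega\equiv1$, so $x\equiv x^{\omega+1}\equiv1$ and (C) holds.

(ii) If $x\equiv x^j$ with $j\geq2$, then $x\equiv x^\omega$, which gives
(I). Hence $V$ is linear with the same content as $U$. Deleting all but
two letters and using the failure of (C) shows that $U=V$.

(iii) Condition (C) fails, so the contents agree. If the final orders
differ, deletion and renaming reduce to the case
$c(U)=c(V)=\{x,u\}$, where $U$ ends in $u$ and $V$ ends in $x$. Then
$Uzy\in\Lambda$ and $Vzy\notin\Lambda$, so (S) holds. The argument for
initial orders is symmetric.

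(iv) The monoid $M$ is neither commutative nor a band. As in (ii), the
words $x$ and $xy$ are isoterms for $M$, so $g$ has the stated form.
Multiply both sides by new variables $t_0$ on the left and $t_{k+1}$ on
the right. Apply Lemma~\ref{lem:window} to $t_i,t_{i+1}$, erasing the
variables outside $F_iG_i$, and then use (i).
\end{proof}

We call the factors $F_i$ in (iv) \emph{windows}. The use of linear
variables to cut an identity into such pieces follows~\cite{GSV,SV}.

\section{Random words and identities in boundedly many variables}
\label{sec:lower}

An \emph{$r$-step} replaces a word $\sigma(f)$ by $\sigma(g)$, where
$f\approx g$ belongs to $\Id_r(M)$ and $\sigma$ erases no variable.
Left and right contexts can be represented by two extra variables, so
every consequence of $\Id_r(M)$ is obtained by a chain of $(r+2)$-steps.
By Lemma~\ref{lem:reform}, to prove that $M$ is uniformly nonfinitely
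based it is enough to find, for each finite $N$ and each $r$, an identity
of $N$ whose sides are not connected by $r$-steps.

\begin{proposition}\label{prop:count}
If \textup{(C)} and \textup{(I)} both fail, then $M$ is uniformly
nonfinitely based.
\end{proposition}

\begin{proof}
Fix $r$ and a semigroup $N$ of order $m$. For large $n$, put
\[
\ell=\lfloor n/(2r)\rfloor,\qquad
L=\bigl\lfloor\sqrt{\ell!}/(2n)\bigr\rfloor.
\]
Take two disjoint alphabets of size $n$. Form a random word
$Y=\pi_1\pi_1'\cdots\pi_L\pi_L'$, where the $\pi_i$ and the $\pi_i'$ are
independent uniform orderings of the first and the second alphabet,
respectively. Any $n+1$ consecutive letters of $Y$ are distinct.

If a factor of length $2\ell$ occurs twice, then two different orderings
share a factor of length $\ell$. For a given pair of starting positions
this has probability at most $1/\ell!$, and there are at most
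$(2nL)^2/2\leq\ell!/2$ pairs. Therefore at least
$(n!)^{2L}/2\geq2^L$ of the words $Y$ have no repeated factor of length
$2\ell$.

No $r$-step changes such a word. Indeed, let $Y=\sigma(f)$. Variables
whose images have length at least $2\ell$ are linear in $f$; cut $f$ at
these variables. The image of each window has at most $2\ell r\leq n$
distinct letters, so it is a linear word. Hence the window itself is
linear, and Lemma~\ref{lem:rigid}(ii),(iv) shows that the other side of
the identity equals $f$.

Words in $2n$ variables induce at most $m^{m^{2n}}$ operations on $N$.
Since $L$ grows faster than every exponential function of $n$, two of
our $2^L$ words induce the same operation when $n$ is large. They form
the required identity of $N$.
\end{proof}

The second obstruction calls for an identity of a different kind. The
important point in the next lemma is that $\lambda$ does not depend on
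$w$.

\begin{lemma}\label{lem:random}
Let $m,w\geq1$ and $\lambda=2m+3$. For all sufficiently large $n$, there
are words $Y_1,\ldots,Y_L$ of length $m$ over an alphabet of size $n$
with the following properties.
\begin{enumerate}
\item[\textup{(Y1)}] Every word of length $m$ over this alphabet equals
some $Y_i$.
\item[\textup{(Y2)}] If $0<|i-j|\leq w$, then $Y_i$ and $Y_j$ have no
common letter.
\item[\textup{(Y3)}] If $I,J$ are intervals of at most $w$ indices, then
fewer than $\lambda$ letters occur in both $Y_i$ and $Y_j$ for some
$i\in I$ and $j\in J$ with $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=n^{m+1}$. Draw the letters one after another, choosing each letter
of $Y_i$ uniformly among the letters absent from the preceding $w$ words.
This ensures (Y2). Conditional on earlier draws, every permitted letter
has probability between $1/n$ and $2/n$, provided that $n\geq2wm$.

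Fix a word $p$ of length $m$, and consider $\lfloor L/(w+1)\rfloor$
disjoint groups of $w+1$ consecutive indices. Conditional on the past,
the first $w$ words of a group avoid the letters of $p$ with probability
at least $1-2wm^2/n\geq1/2$. In that event the last word equals $p$ with
probability at least $n^{-m}$. Thus (Y1) fails with probability at most
\[
n^m\exp\bigl(-\tfrac12n^{-m}\lfloor L/(w+1)\rfloor\bigr)=o(1).
\]

For fixed $I,J$, at most $2wm$ draws belong to indices in $I\cup J$.
If (Y3) fails for this pair, then at least $\lambda$ of these draws
repeat the value of an earlier one among them. Each does so with
conditional probability at most $4wm/n$. Hence (Y3) fails with
probability at most
\[
(Lw)^2\binom{2wm}{\lambda}\left(\frac{4wm}{n}\right)^{\lambda}
=O\bigl(n^{2m+2-\lambda}\bigr)=o(1).
\]
So all three properties hold with positive probability.
\end{proof}

\begin{proposition}\label{prop:separate}
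If \textup{(S)} fails, then $M$ is uniformly nonfinitely based.
\end{proposition}

\begin{proof}
Fix $r$ and a semigroup $N$ of order $m$. Choose, in this order,
\[
\lambda=2m+3,\qquad D=r\lambda,\qquad w=rm(2D+1).
\]
Apply Lemma~\ref{lem:random} with $n>m(2D+1)$, and put $Y=Y_1\cdots Y_L$.

Under any evaluation in $N$, the values of the $n$ letters generate a
semigroup of order at most $m$. Its minimal ideal contains a product of
at most $m$ letters, and hence a product of exactly $m$ letters. By (Y1),
the value of $Y$ lies in this ideal, which is a union of groups.
Consequently,
\begin{equation}\label{eq:universal}
N\models Y\approx Y^{1+m!}.
\end{equation}
We show that the two sides are not connected by $r$-steps.

\smallskip
\emph{Admissible words.}
A \emph{symbol} is a pair $(a,i)$ with $a\in c(Y_i)$. Its \emph{letter}
is $a$ and its \emph{level} is $i$. The \emph{image} of a word in symbols
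is obtained by forgetting the levels. Its \emph{width} is the difference
between its greatest and least levels.

Call a word $Z$ in symbols \emph{admissible} if it contains every symbol
and satisfies the following condition:
\begin{equation}\label{eq:admissible}
\parbox{0.82\textwidth}{if $\xi,\eta,\zeta$ have levels $i<l<j$ with
$j-i>D$, then the last $\xi$ precedes the first $\zeta$, and $\eta$
occurs between them.}
\end{equation}
Labelling the letters of each $Y_i$ by $i$ exhibits $Y$ as the image of
an admissible word. We record four facts about any admissible word $Z$.

\begin{enumerate}[label=(\alph*)]
\item \emph{A factor with $k\leq w$ distinct letters has width at most
$\max\{D,k-1\}$.} Indeed, a factor of width $d>D$ contains symbols of
$d+1$ consecutive levels. By (Y2), it has at least $\min\{d+1,w+1\}$
distinct letters.

\item \emph{The levels of adjacent symbols differ by at most $D$.} This
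is immediate from~\eqref{eq:admissible}.

\item \emph{Two factors with the same image are equal as words in symbols
if that image has at least $\lambda$ distinct letters.} Take their
shortest prefixes with $\lambda$ distinct letters. By (a), the levels of
each lie in an interval of at most $D+1\leq w$ indices. By (Y3), the two
factors have the same symbol in some position. In an adjacent position
they have the same letter, and by (b) their levels differ by at most
$2D\leq w$. So they agree there too, by (Y2), and therefore everywhere.

\item \emph{If a factor has width greater than $2D$, then no symbol occurs
both before and after it, and no factor disjoint from it has the same
image.} Let its extreme levels be $i$ and $j$. A symbol before it has
level at most $i+D$, and a symbol after it has level at least
$j-D>i+D$. By (a) the factor has at least $\lambda$ distinct letters, so
by (c) a disjoint factor with the same image would be a second copy of
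it. A symbol of level $j$ would then precede one of level $i$.
\end{enumerate}

The word $Y^{1+m!}$ is not the image of an admissible word. Otherwise the
factor above the first copy of $Y$ would have $n>m(2D+1)$ distinct
letters, hence width greater than $2D$, and the second copy would
contradict (d). It remains to prove that $r$-steps preserve the set of
images of admissible words.

\smallskip
\emph{Lifting a step.}
Let $Z$ be admissible with image $\sigma(f)$, and let $f\approx g$ belong
to $\Id_r(M)$. Each occurrence of a variable in $f$ determines a factor
of $Z$. Call a variable \emph{wide} if one of these factors has width
greater than $2D$. Wide variables are linear in $f$ by (d). Cut $f$ and
$g$ at them as in Lemma~\ref{lem:rigid}(iv), and let $F,G$ be
corresponding windows.

The image under $\sigma$ of each variable of $F$ has at most $m(2D+1)$
distinct letters, so $\sigma(F)$ has at most $w$. By (a) and (Y2),
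distinct symbols in the factor of $Z$ above $\sigma(F)$ have distinct
letters. This factor can therefore be written as $\tau(F)$, where
$\tau(v)$ is a word in symbols with image $\sigma(v)$ for each
$v\in c(F)$. Since $c(G)=c(F)$, the word $\tau(G)$ is defined as well.

Call $v\in c(F)$ \emph{large} if $\sigma(v)$ has at least $\lambda$
distinct letters. By (c) and (d), a large variable occurs in no other
window of $f$. Hence it occurs in no other window of $g$.

We replace $\tau(F)$ by $\tau(G)$ in one window after another. The final
word has image $\sigma(g)$. Thus it suffices to show that if $P\tau(F)Q$
is admissible, then so is $P\tau(G)Q$.

\smallskip
\emph{Preserving admissibility.}
By Lemma~\ref{lem:rigid}(iii), the words $\tau(F)$ and $\tau(G)$ have the
same content, initial order and final order. Take $\xi,\eta,\zeta$ as in
\eqref{eq:admissible}, and consider the segment of $P\tau(F)Q$ from the
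last $\xi$ to the first $\zeta$.

If neither end of the segment lies in $\tau(F)$, equality of contents
preserves the condition. If it starts in $\tau(F)$ and ends in $Q$, then
either $\eta$ occurs in $Q$ before the first $\zeta$, or the last $\eta$
of $\tau(F)$ follows its last $\xi$. Both alternatives are preserved.
The case of a segment starting in $P$ and ending in $\tau(F)$ is
symmetric.

Suppose finally that the segment lies inside $\tau(F)$. It contains more
than $D=r\lambda$ distinct symbols. Hence the occurrences of some variable
$b$ contribute at least $\lambda$ distinct symbols to it, and $b$ is
large. Choose such a symbol $\mu\notin\{\xi,\eta,\zeta\}$. For
$v\in c(F)$, obtain $\theta(v)$ from $\tau(v)$ by the replacements
\[
\xi\mapsto x,\qquad\zeta\mapsto y,\qquad\eta\mapsto u,
\qquad\text{and, only if $v=b$,}\quad\mu\mapsto z,
\]
deleting all remaining symbols. Let $\theta$ erase the variables outside
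$F$. Then $\theta(F)\in\Lambda$. Since $b$ occurs in no other window,
Lemma~\ref{lem:window}, applied to the variables bounding the window
(with a new variable added at either end if necessary), gives
\[
\theta(F)\equiv_{\{x,y,u\}}\theta(G).
\]
As (S) fails, $\theta(G)\in\Lambda$. Therefore in $\tau(G)$ the last $\xi$
precedes the first $\zeta$, with $\eta$ between them. Since $\xi$ does
not occur in $Q$ and $\zeta$ does not occur in $P$, this
proves~\eqref{eq:admissible} for $P\tau(G)Q$.
\end{proof}

\section{Bands in saturated contexts}\label{sec:upper}

We now assume that $M$ satisfies (C), or both (I) and (S). Fix
$r\geq6K+6$; it will be enlarged once more in Lemma~\ref{lem:H}.

For a finite alphabet $A\subseteq X$, call a word \emph{$A$-saturated} if
it is $\Gamma$-rich for every $\Gamma\subseteq A$ with $|\Gamma|\leq3$.
Define a congruence on $A^*$ by
\[
g\sim h\quad\Longleftrightarrow\quad
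PgQ\approx_r PhQ\text{ for all $A$-saturated words }P,Q,
\]
and let $T_A=A^*/{\sim}$. This monoid satisfies $\Id_r(M)$. For
$A'\subseteq A$, the submonoid of $T_A$ generated by $A'$ is a quotient
of $T_{A'}$.

\begin{lemma}\label{lem:local}
Suppose that $U\equiv_\Gamma V$, where $|\Gamma|\leq3$ and $UV$ has at
most one letter outside $\Gamma$. Let $\theta$ send each letter of
$\Gamma$ to a letter of $A$ or to the empty word, and send the remaining
letter to any word over $A$. Then $\theta(U)\sim\theta(V)$.
\end{lemma}

\begin{proof}
Let $\Delta\subseteq A$ be the set of letters in $\theta(\Gamma)$. An
$A$-saturated word is an instance of a $\Delta$-rich word that consists
of at most $3K$ occurrences of letters from $\Delta$ and at most $3K+1$
new linear variables. By Lemma~\ref{lem:rich}, the required identity is
an instance of an identity of $M$ in at most $6K+6$ variables.
\end{proof}

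We use two standard facts about bands. Finitely generated bands are
finite~\cite{GR}, and every band satisfies $hgh\approx h$ whenever
$c(g)\subseteq c(h)$.

\begin{lemma}\label{lem:band}
If \textup{(I)} and \textup{(S)} hold and \textup{(C)} fails, then $T_A$
is a band for every finite $A$.
\end{lemma}

\begin{proof}
Choose $F,G$ as in (S). They have the same content by
Lemma~\ref{lem:rigid}(i). We may assume that one of the following holds:
\begin{enumerate}
\item[(S1)] some $y$ precedes some $x$ in $G$;
\item[(S2)] every $x$ precedes every $y$ in $G$, and no $u$ occurs between
the last $x$ and the first $y$.
\end{enumerate}
In the only remaining case no $z$ occurs between the last $x$ and the
first $y$, and the substitution $u\mapsto1$, $z\mapsto uz$ leads to (S2).
Multiplying $F$ and $G$ by $uz$ on both sides, we may also assume that
they begin and end with $uz$.

We use induction on $|A|$. In case (S2) we prove simultaneously that
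\begin{equation}\label{eq:regular}
\text{words with the same initial order and the same final order are
equal in }T_A.
\end{equation}
If $|A|\leq2$, then $g\equiv g^2$ for all $g\in A^*$ by (I), so $T_A$ is a
band by Lemma~\ref{lem:local}. Statement~\eqref{eq:regular} holds in
every band on two generators.

Let $|A|\geq3$, and call a word \emph{full} if its content is $A$. The
induction hypothesis applies to all words that are not full.

\smallskip
\emph{Step 1: every full word equals a product of two full words in $T_A$.}
It suffices to treat a minimal full factor. Such a factor has the form
$\alpha b\beta$, where $\alpha,\beta$ are distinct letters and $b$ has
content $A_0=A\setminus\{\alpha,\beta\}$.

In case (S1), let $\theta$ send $x,y,z,u$ to $\alpha,\beta,b,1$,
respectively. Then $\theta(F)=F_1\alpha b^j\beta F_2$ with $j\geq1$, where
$\beta\notin c(F_1)$ and $\alpha\notin c(F_2)$. The band laws on proper
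subalphabets and Lemma~\ref{lem:local} give
\[
\alpha b\beta\sim
(\alpha b\,F_1\,\alpha b)(b\beta\,F_2\,b\beta)\sim
\alpha b\,\theta(F)\,b\beta\sim\alpha b\,\theta(G)\,b\beta.
\]
In $\theta(G)$ some $\beta$ precedes some $\alpha$. Cutting the last word
just after this $\beta$ gives two full words.

In case (S2), choose $\gamma\in A_0$ and a word $b'$ with content
$A_0\setminus\{\gamma\}$. Let $\theta$ send $x,y,z,u$ to
$\alpha,\beta,b',\gamma$, respectively. Then
\[
\theta(F)=F_1\alpha d\beta F_2,\qquad
\theta(G)=G_1\alpha d'\beta G_2,
\]
where $c(d)=A_0$, $c(d')\subseteq A_0\setminus\{\gamma\}$,
$\beta\notin c(F_1G_1)$ and $\alpha\notin c(F_2G_2)$. By
\eqref{eq:regular} on proper subalphabets,
$\alpha b\sim\alpha bF_1\alpha db$ and $db\beta\sim d\beta F_2b\beta$.
Hence
\begin{equation}\label{eq:clear}
\alpha b\beta\sim\alpha b\,\theta(F)\,b\beta
\sim\alpha b\,G_1\,\alpha d'\beta\,G_2\,b\beta.
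\end{equation}
The factor $\alpha d'\beta$ omits $\gamma$, so we may square it. Cutting
between its two copies gives two full words.

\smallskip
\emph{Step 2: every full word $g$ is idempotent in $T_A$.}
By Step~1, $g$ equals a word with arbitrarily many disjoint full factors.
Reading from the left, we can write such a word as $g_1\cdots g_Jg'$,
with $J$ as large as we wish, where each $g_i$ is full and ceases to be
full when its last letter is removed. Words of this kind take only
finitely many values in $T_A$, because proper subalphabets generate
finite bands. For large $J$ we may thus replace $2K+1$ of the factors
$g_i$ by one and the same full word $h$.

Now use (I) and Lemma~\ref{lem:rich}, with $h$ substituted for $x$ and
at most $2K+2$ linear variables for the other factors. They allow us to
replace the middle copy of $h$ by $h^2$, and then by $h^\omega$. Hence
$g\sim ph^\omega q$ for some $p,q\in A^*$. By Lemma~\ref{lem:absorb},
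\[
g^2\sim ph^\omega(qp)h^\omega q\sim ph^\omega q\sim g.
\]
So $T_A$ is a band. This completes the induction in case (S1).

\smallskip
\emph{Step 3: statement~\eqref{eq:regular} for full words in case
\textup{(S2)}.}
In the band $T_A$, a word is $\mathcal R$-related to each of its full
prefixes. Consider a shortest full prefix $p\beta$, so that
$c(p)=A\setminus\{\beta\}$. Call the least letter in the final order of
$p$ its \emph{oldest} letter. Denote it by $\alpha$ and write
$p=p_0\alpha b$, with $c(b)=A_0$.

For any word $d$ with content $A_0$, the induction hypothesis gives
\[
p\beta\sim p\alpha d\,b\beta\sim p\alpha d\beta\,b\beta,
\]
so $p\beta$ is $\mathcal R$-related to $p\alpha d\beta$. For fixed $d$, the
value of $p\alpha d$ depends only on $\alpha$ and on the initial order of
$p$. Therefore the $\mathcal R$-class of $p\beta$ depends only on the
initial order of $p$ and on its oldest letter.

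By~\eqref{eq:clear}, $p\beta$ is also $\mathcal R$-related to $p'\beta$,
where $p'=pG_1\alpha d'$. The words $p$ and $p'$ have the same initial
order. As $G$ begins with $uz$, the word $G_1$ contains all of $A_0$, so
the oldest letter of $p'$ is that of $G_1\alpha d'$. This letter is not
$\alpha$, since the last $\gamma$ precedes the last $\alpha$. It thus
belongs to $A_0$. Applying a permutation of $A_0$ to our choice of
$\gamma$ and $b'$, we can make it any letter of $A_0$.

It follows that the $\mathcal R$-class of a full word depends only on its
initial order. Symmetrically, its $\mathcal L$-class depends only on its
final order. Elements of a band that are both $\mathcal R$-related and
$\mathcal L$-related are equal, which proves~\eqref{eq:regular}.
\end{proof}

\begin{lemma}\label{lem:H}
For sufficiently large $r$, there is a finite monoid $H$ such that, for
every finite $A$ and all $g,h\in A^*$,
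\[
H\models g\approx h\quad\Longrightarrow\quad
c(g)=c(h)\ \text{ and }\ g\sim h.
\]
\end{lemma}

\begin{proof}
If (C) holds, then the generators of $T_A$ commute by
Lemma~\ref{lem:local}. Take the cyclic monoid
$H=\langle a\mid a^\omega=a^{\omega+1}\rangle$.

Otherwise each $T_A$ is a band by Lemma~\ref{lem:band}. We use two known
results. First, the variety generated by a monoid in $\DA$ does not
contain all bands. This holds because the Trotter--Weil hierarchy
exhausts $\DA$ and each of its levels omits some finite band~\cite{TW,KW}.
Second, every proper variety of bands is generated by a finite band, by
the description of the lattice of band varieties~\cite{Ger}.

Choose $r$ so large that some band fails an identity in $\Id_r(M)$. The
bands satisfying $\Id_r(M)$ then form a variety $\V(H_0)$ with $H_0$
finite, and this variety contains every $T_A$. Take the direct product
of $H_0^1$ and the two-element semilattice as $H$.
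\end{proof}

It remains to locate the parts of a word that have saturated contexts.
The marks used for this purpose are a variant of the positions defined by
the turtle programs of Schwentick, Th\'erien and Vollmer~\cite{STV}.

\begin{proposition}\label{prop:upper}
If $M$ satisfies \textup{(C)}, or both \textup{(I)} and \textup{(S)}, then
$M$ is not uniformly nonfinitely based.
\end{proposition}

\begin{proof}
Take $r$ and $H$ from Lemma~\ref{lem:H}. We construct a finite monoid $N$
all of whose identities follow from $\Id_r(M)$.

Let $\Gamma\subseteq X$ with $1\leq|\Gamma|\leq3$, and let $1\leq j\leq K$.
The \emph{left mark} $(\Gamma,j)$ of a word is the last position of its
shortest prefix that is a product of $j$ words containing $\Gamma$,
provided such a prefix exists. Define \emph{right marks} symmetrically.
Write a word $g$ as
\[
g=g_0a_1g_1\cdots a_kg_k,
\]
where $a_1,\ldots,a_k$ are the letters in the marked positions.

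The prefix preceding $g_i$ and the suffix following it are
$c(g_i)$-saturated. To see this, take a nonempty $\Gamma\subseteq c(g_i)$
with $|\Gamma|\leq3$. If fewer than $K$ left marks for $\Gamma$ preceded
$g_i$, the next one would lie inside $g_i$, which has no marked position.
The argument for the suffix is symmetric.

Regard the two ends of a word as additional marks. Fix two marks, with
sets $\Gamma$ and $\Gamma'$, and a homomorphism $\phi:X^*\to H$. Consider
the following statements about a word:
\begin{itemize}
\item the first mark exists and carries a specified letter of $\Gamma$;
\item the two marks exist and coincide;
\item the first mark precedes the second, and the factor strictly between
them has a specified value under $\phi$.
\end{itemize}
Each statement depends only on the image of the word under the map that
sends a letter $v$ to $(v,\phi(v))$ if $v\in\Gamma\cup\Gamma'$, and to
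$(*,\phi(v))$ otherwise. On these images it defines a regular language
over an alphabet of at most $7|H|$ letters. Up to renaming letters, only
finitely many languages arise. Let $N$ be the direct product of their
syntactic monoids.

Suppose that $N\models g\approx h$. Then $g$ and $h$ satisfy the same
statements, for all marks and all $\phi$. Hence the decomposition of $h$
at its marks has the form
\[
h=h_0a_1h_1\cdots a_kh_k,\qquad H\models g_i\approx h_i\quad(0\leq i\leq k).
\]
By Lemma~\ref{lem:H}, $g_i$ and $h_i$ have a common content $A_i$ and are
equal in $T_{A_i}$. Replace $g_0,g_1,\ldots,g_k$ by $h_0,h_1,\ldots,h_k$
in turn. When $g_i$ is replaced, its left context is the prefix of $h$
preceding $h_i$, and its right context is the suffix of $g$ following
$g_i$. Both are $A_i$-saturated. Thus $g\approx_r h$, and
Lemma~\ref{lem:reform} completes the proof.
\end{proof}

\section{The main theorem and its consequences}\label{sec:main}

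We first connect the three conditions with the
languages~\eqref{eq:languages}.

\begin{lemma}\label{lem:membership}
Let $M\in\DA$ be nontrivial. Then $M_1\in\V(M)$ if and only if
\textup{(C)} and \textup{(I)} both fail, and $M_2\in\V(M)$ if and only if
\textup{(S)} fails.
\end{lemma}

\begin{proof}
The identity in (C) has one side in $L_1$ and the other outside it. So
does the identity in (I) after the substitution $t\mapsto yt$. Likewise,
an identity witnessing (S) has exactly one side in $L_2$. This proves the
two forward implications.

Conversely, if (C) and (I) fail, Lemma~\ref{lem:rigid}(ii),(iv) shows that
an identity of $M$ with one side in $L_1$ has its other side in $L_1$.
Suppose that (S) fails and that $M\models psFtq\approx g$, with
$psFtq\in L_2$. By Lemma~\ref{lem:rigid}(iv), $g=p'sGtq'$ with
$p',q'\in\{x,y,u\}^*$ and $c(G)=c(F)$. Lemma~\ref{lem:window} gives
$F\equiv_{\{x,y,u\}}G$, so $G\in\Lambda$ and $g\in L_2$. In either case
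the language is a union of classes of the congruence defined by the
identities of $M$. Its syntactic monoid therefore belongs to $\V(M)$.
\end{proof}

\begin{lemma}\label{lem:examples}
The monoids $M_1$ and $M_2$ belong to $\DA$. Moreover, $M_1$ satisfies
$x^2y^2\approx y^2x^2$, and $M_2$ satisfies
$xtx\approx x^2tx\approx xtx^2$.
\end{lemma}

\begin{proof}
We check that the relevant replacements preserve membership in $L_1$ or
$L_2$. If a repeated factor contains $s$ or $t$, both words lie outside
the language. Otherwise we may assume that there is exactly one $s$,
followed later by exactly one $t$. Each replacement then takes place in
one of the three zones that these letters determine. In the outer zones
only the content matters, so we consider the middle zone.

Let $h$ be nonempty and $c(g)\subseteq c(h)$. Replacing $h^2$ by $hgh$
leaves a repeated letter in the middle zone, so neither word is in $L_1$.
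If $h$ contains both $x$ and $y$, neither word is in $L_2$. If it does
not, the replacement changes neither the property that every $x$ precedes
every $y$ nor the set of letters between the last $x$ and the first $y$.
Thus both monoids satisfy $hgh\approx h^2$, and so belong to $\DA$. The
same observation about repeated letters shows that squares commute in
$M_1$.

Finally, suppose that a word has two disjoint occurrences of $h$, and
square one that lies in the middle zone. As before, this can affect
membership in $L_2$ only if $h$ contains both $x$ and $y$. In that case
the new word is not in $L_2$. If the old word were in $L_2$, then $h$
would contain $z$, so both occurrences would lie in the middle zone.
Some $y$ would then precede some $x$ there, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion is clear for the trivial monoid. If $M\notin\DA$, then
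$B_2^1\in\V(M)$. Since $B_2^1$ is inherently nonfinitely based~\cite{Sap1},
$M$ is uniformly nonfinitely based.

Let $M\in\DA$ be nontrivial, so that $B_2^1\notin\V(M)$. If $\V(M)$
contains $M_1$ or $M_2$, then $M$ is uniformly nonfinitely based by
Lemma~\ref{lem:membership} and Propositions~\ref{prop:count}
and~\ref{prop:separate}. If it contains neither, then (S) holds, and so
does (C) or (I). By Proposition~\ref{prop:upper}, $M$ is not uniformly
nonfinitely based.

It remains to compare the three monoids. By Lemma~\ref{lem:examples},
$B_2^1$ belongs to neither $\V(M_1)$ nor $\V(M_2)$. The identity
$x^2sxtx^2\approx x^2sx^2tx^2$ holds in $M_2$. It also holds in $B_2^1$,
where every element is idempotent or has square zero. It fails in $M_1$
under $t\mapsto yt$. The identity $x^2y^2\approx y^2x^2$ holds in $M_1$
and in $B_2^1$. It fails in $M_2$, because $sx^2u^2zyt\in L_2$ whereas
$su^2x^2zyt\notin L_2$.
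\end{proof}

\begin{corollary}\label{cor:decide}
There are exactly three minimal varieties generated by uniformly
nonfinitely based finite aperiodic monoids. It is decidable whether a
finite aperiodic monoid is uniformly nonfinitely based.
\end{corollary}

\begin{proof}
The three varieties are $\V(B_2^1)$, $\V(M_1)$ and $\V(M_2)$. Membership
of a finite algebra in the variety generated by another finite algebra is
decidable, by constructing a finite relatively free algebra.
\end{proof}

\begin{corollary}\label{cor:strong}
Let $S$ be any finite semigroup whose variety contains $M_1$ or $M_2$.
Then every variety between $\V(S)$ and a finitely generated semigroup
variety is nonfinitely based. In particular, $M_2$ is strongly
nonfinitely based, although it is not inherently nonfinitely based and
the sparse word $xtx$ is not an isoterm for it.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:main} applied to $M_1$ and $M_2$.
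The remaining assertions follow from Lemma~\ref{lem:examples} and Sapir's
description of inherently nonfinitely based aperiodic monoids~\cite{Sap2}.
\end{proof}

\begin{remark}\label{rem:open}
When $\V(M)$ omits the three monoids, Proposition~\ref{prop:upper} places
$M$ in a finitely based variety that is contained in a finitely generated
one. It does not show that the finitely based variety can itself be
chosen finitely generated. We leave open whether every strongly
nonfinitely based aperiodic monoid is uniformly nonfinitely based. We
also leave open the corresponding classification for monoids with
nontrivial subgroups.
\end{remark}

\end{document}
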